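\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mF}{\mathrm F}
\newcommand{\mJ}{\mathrm J}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mn}{\mathfrak n}
\newcommand{\ms}{\mathfrak s}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}

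\title{Exact determinacy and Jacobi-finiteness of quiver potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hua and Zhou showed that, in characteristic zero, finite determinacy of a quiver potential is equivalent to trace-finiteness. We sharpen this theorem in two ways. For an arbitrary potential and each $N$, we give a necessary and sufficient linear criterion for $N$-determinacy, and hence a formula for the exact order of determinacy. We also prove that, on any quiver and over an algebraically closed field, a weighted-homogeneous potential is Jacobi-finite if and only if it is finitely determined and its Jacobian algebra is almost prime. In particular, a weighted-homogeneous potential with an infinite-dimensional prime Jacobian algebra is neither finitely determined nor rigid.
\end{abstract}

\section{Introduction}
This paper concerns two problems left open by the finite-determinacy theorem of Hua and Zhou \cite{HZ}. That theorem decides whether some jet of a quiver potential determines it up to right equivalence. The first problem is to decide which jets do. The second is whether a finitely determined potential can have an infinite-dimensional Jacobian algebra. We solve the first problem for all potentials, and the second for weighted-homogeneous potentials under a primeness assumption.

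We use the notation of \cite{HZ}. The ground field $\Bbbk$ has characteristic zero, $Q$ is a finite quiver, and $\mF$ is its complete path algebra, with arrow ideal $\mm$ and vertex subalgebra $\ell$. We put $\Tr(A)=A/[A,A]$ and let $\pi:\mF\to\Tr(\mF)$ be the projection. A potential $\Phi\in\pi(\mm^2)$ has a closed Jacobian ideal $\mJ(\Phi)$ and a Jacobian algebra $\Lambda(\Phi)=\mF/\mJ(\Phi)$. It is \emph{Jacobi-finite} if $\dim\Lambda(\Phi)<\infty$, \emph{trace-finite} if $\dim\Tr(\Lambda(\Phi))<\infty$, and \emph{rigid} if the vertices span $\Tr(\Lambda(\Phi))$ \cite{DWZ}. It is \emph{$N$-determined} if every element of $\Phi+\pi(\mm^{N+1})$ is carried to $\Phi$ by an automorphism of $\mF$ fixing $\ell$. The least such $N\geq1$, or $\infty$ if there is none, is its \emph{order of determinacy}.

By \cite[Theorem~1.1]{HZ}, this order is finite exactly when $\Phi$ is trace-finite. The proof rests on the implications
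\begin{equation}\label{eq:HZ}
 \pi(\mm^{N+1})\subseteq\pi(\mm^2\mJ(\Phi))
 \ \Longrightarrow\ \Phi\text{ is $N$-determined}
 \ \Longrightarrow\ \pi(\mm^{N+1})\subseteq\pi(\mm\mJ(\Phi))
\end{equation}
of \cite[Propositions~4.4 and~4.2]{HZ}. The exact order is found there for potentials that are homogeneous in path length \cite[Corollary~6.6]{HZ}. In general, each inclusion in \eqref{eq:HZ} can miss the order by an arbitrarily large amount (Examples~\ref{ex:cycle} and~\ref{ex:gap}).

To close the gap, let $\Der^r$ be the space of derivations of $\mF$ that kill $\ell$ and send the arrows into $\mm^r$. Each $\delta\in\Der^1$ induces an endomorphism $\bar\delta$ of $V=\mm/\mm^2$. We call a subspace $\mn\subseteq\Der^1$ \emph{triangular} if the maps $\bar\delta$, $\delta\in\mn$, are simultaneously strictly triangularizable. Put
\[
 \ms_N=\{\delta\in\Der^1:\delta\Phi\in\pi(\mm^{N+1})\},\qquad
 \ms_\infty=\{\delta\in\Der^1:\delta\Phi=0\}.
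\]
For $1\leq N\leq\infty$, let $r_N$ be the rank and $\mn_N$ the radical of the bilinear form $(\delta,\epsilon)\mapsto\tr(\bar\delta\bar\epsilon)$ on $\ms_N$.

\begin{theorem}\label{thm:order}
For $\Phi\in\pi(\mm^2)$ and $N\geq1$, the following are equivalent:
\begin{enumerate}
\item $\Phi$ is $N$-determined.
\item $\pi(\mm^{N+1})\subseteq\mn\Phi$ for some triangular subspace $\mn\subseteq\Der^1$.
\item $\pi(\mm^{N+1})=\mn_N\Phi$.
\item $\pi(\mm^{N+1})\subseteq\pi(\mm\mJ(\Phi))$ and $r_N=r_\infty$.
\end{enumerate}
The order of determinacy of $\Phi$ equals $\max\{\nu(\Phi),\sigma(\Phi)\}$, where
\[
 \nu(\Phi)=\inf\{N\geq1:\pi(\mm^{N+1})\subseteq\pi(\mm\mJ(\Phi))\},\qquad
 \sigma(\Phi)=\min\{N\geq1:r_N=r_\infty\}<\infty.
\]
\end{theorem}

Since $\nu(\Phi)$ is finite exactly for trace-finite potentials \cite[Proposition~3.1]{HZ}, this contains the theorem of Hua and Zhou. For commutative map germs, the principle that determinacy is governed by unipotent groups is due to Bruce, du Plessis and Wall \cite{BPW}. We combine their use of unipotent radicals with the elimination procedure of \cite{HZ}, which takes the place of Nakayama's lemma.

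We turn to the second problem. Hua and Zhou ask whether rigid potentials, or even all trace-finite potentials, are Jacobi-finite \cite[Question~1.3]{HZ}. Call an algebra \emph{almost prime} if the product of any two infinite-dimensional two-sided ideals is infinite dimensional. Finite-dimensional algebras are almost prime. So are prime algebras, since a prime algebra acts faithfully on each nonzero ideal.

\begin{theorem}\label{thm:jacobi}
Suppose that $\Bbbk$ is algebraically closed, and let $\Phi\in\pi(\mm^2)$ be homogeneous for some positive integer weights on the arrows. Then $\Phi$ is Jacobi-finite if and only if it is finitely determined and $\Lambda(\Phi)$ is almost prime.
\end{theorem}

There is no restriction on the quiver, and no noetherian or growth assumption. For some particular infinite-dimensional Jacobian algebras, such as generic Sklyanin algebras, the trace space is known from the computations of Van den Bergh \cite{VdB} and of Etingof and Ginzburg \cite{EG}. Numerical obstructions to Jacobi-finiteness were recently given by Chang and Tang \cite{CT}.

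The proof of Theorem~\ref{thm:jacobi} has three steps. We first turn a non-inner double derivation into a finite-dimensional module on which the arrows do not act nilpotently. It follows that a counterexample would be Calabi--Yau modulo a finite-dimensional ideal. We then show that two algebraically independent central elements would produce a trace, so that the center is small. Finally, we compare the center with the Euler characteristic of cyclic homology, given by Igusa's formula \cite{Ig}. Bergh and Madsen \cite{BM} used that formula to detect Hochschild homology of finite-dimensional algebras; for Calabi--Yau algebras see also \cite[Section~5.4]{Gi}.

We do not settle \cite[Question~1.3]{HZ} in full. Our argument needs both the positive grading and the primeness assumption, and we do not know whether either can be removed.

Section~\ref{sec:prelim} recalls the facts we need about jets and graded Jacobian algebras. Theorem~\ref{thm:order} is proved in Section~\ref{sec:order}. Section~\ref{sec:double} carries out the reduction to Calabi--Yau algebras, and Section~\ref{sec:center} completes the proof of Theorem~\ref{thm:jacobi}. Paths are composed from right to left, and unadorned tensor products are over $\Bbbk$.

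\section{Preliminaries}\label{sec:prelim}
The first subsection is used for Theorem~\ref{thm:order}, and the second for Theorem~\ref{thm:jacobi}.

\subsection{Derivations and jets}
We take the following facts from \cite{HZ}.
\begin{enumerate}
\item[(a)] One has $\Der^r\Phi=\pi(\mm^r\mJ(\Phi))$. If $\mn\subseteq\Der^1$ is closed for the topology defined by the $\Der^r$, then $\mn\Phi$ is closed in $\Tr(\mF)$ and the map $\mn\to\mn\Phi$ is open \cite[Lemma~3.2 and Proposition~2.11]{HZ}.
\item[(b)] If automorphisms $\alpha_i$ fix the arrows modulo $\mm^{p_i}$ and $p_i\to\infty$, then the products $\alpha_i\cdots\alpha_0$ converge to an automorphism \cite[Lemma~2.2]{HZ}.
\item[(c)] The automorphisms of the $\ell$-augmented algebra $\mF/\mm^{n+1}$ form an algebraic group $\mathcal G_n$ with Lie algebra $\Der^1/\Der^{n+1}$. It acts linearly on $\Tr(\mF/\mm^{n+1})$. If $U\subseteq\mathcal G_n$ is a closed subgroup and $U(\Bbbk)x$ contains a coset $x+E$ of a linear subspace, then $E\subseteq\Lie(U)x$. This is \cite[Lemmas~2.13 and~2.14]{HZ}, together with the smoothness of orbit maps in characteristic zero.
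\end{enumerate}
We write $\Phi^{[n]}$ for the image of $\Phi$ in $\Tr(\mF/\mm^{n+1})$. By Mostow's theorem \cite{Mo}, every linear algebraic group $H$ over $\Bbbk$, connected or not, is a semidirect product $U\rtimes L$ over $\Bbbk$ of its unipotent radical $U$ and a linearly reductive subgroup $L$. The next lemma is standard.

\begin{lemma}\label{lem:form}
If $H\subseteq\GL(V)$, then $\Lie(U)$ is the radical of the form $\tr(xy)$ on $\Lie(H)$.
\end{lemma}
\begin{proof}
We may assume that $\Bbbk$ is algebraically closed. The Lie algebra of $U$ kills the composition factors of the $H$-module $V$, so it lies in the radical. The Lie algebra of $L$ is the orthogonal sum of its center and its derived algebra. The form is nondegenerate on the latter by Cartan's criterion. It is nondegenerate on the former because it is positive definite on the cocharacter lattice of the connected center of $L^\circ$.
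\end{proof}

\subsection{Graded Jacobian algebras}\label{sec:graded}
Give each arrow $a$ a positive integer weight $|a|$, and let $\Phi$ be homogeneous of weight $d\geq1$. Put
\[
 A=\Bbbk Q/(\partial_a\Phi:a\in Q_1)=\bigoplus_{n\geq0}A_n,\qquad A_+=A_{\geq1}.
\]
Then $\Lambda(\Phi)=\prod_nA_n$, and $\Phi$ is trace-finite if and only if $A_n\subseteq[A,A]$ for $n\gg0$. We write $|u|$ for the degree of a homogeneous element. All derivations of $A$ are required to kill $\ell$.

For an $A$-bimodule $X$, consider the complex, in homological degrees $3,2,1,0$,
\[
 \bigoplus_ie_iXe_i\longrightarrow\bigoplus_ae_{t(a)}Xe_{s(a)}
 \longrightarrow\bigoplus_ae_{s(a)}Xe_{t(a)}\longrightarrow\bigoplus_ie_iXe_i.
\]
The first map is $x\mapsto(ax-xa)_a$, and the last is $(x_a)\mapsto\sum_a(ax_a-x_aa)$. The middle map sends $(x_a)$ to $(D(\partial_b\Phi))_b$, where $D:\Bbbk Q\to X$ is the derivation with $D(a)=x_a$. This complex is $K\otimes_{A\otimes A^{\mathrm{op}}}X$ for the self-dual complex $K$ of graded projective bimodules of \cite{Bo,Gi}. The term $K_3$ is generated in degree $d$. By the symmetry of the Hessian of $\Phi$, the part $K_2\to K_1\to K_0$ is the usual beginning of a bimodule resolution of $A$. Hence, for a left module $M$ and a right module $N$,
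\begin{equation}\label{eq:K}
 H_j(N\otimes_AK\otimes_AM)=
 \begin{cases}
 \Tor_j^A(N,M),&j=0,1,\\
 H^{3-j}(A,M\otimes N),&j=2,3.
 \end{cases}
\end{equation}
Here $H^0(A,X)$ is the space of elements of $X$ commuting with $A$, and $H^1(A,X)$ is the space of derivations $A\to X$ modulo inner ones. We say that $A$ is \emph{Calabi--Yau} if $K$ is a resolution of $A$.

\begin{lemma}\label{lem:nil}
Suppose that $\Phi$ is trace-finite, and let $L/\Bbbk$ be a field extension. Then every element of $A_+$ acts nilpotently on every $A\otimes L$-module of finite dimension over $L$.
\end{lemma}
\begin{proof}
If $x\in A_+$, then $x^j\in[A,A]$ for all large $j$. Thus all large powers of $x$ have trace zero on the module. In characteristic zero this forces the eigenvalues of $x$ to vanish.
\end{proof}

\section{The order of determinacy}\label{sec:order}
We prove the two main implications of Theorem~\ref{thm:order} separately, and then compare the result with \eqref{eq:HZ} in examples. For sufficiency, the point is that a triangular space of derivations raises a suitable weight filtration, although it need not raise path length.

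\begin{prop}\label{prop:sufficient}
If $\mn$ is triangular and $\pi(\mm^{N+1})\subseteq\mn\Phi$, then $\Phi$ is $N$-determined.
\end{prop}
\begin{proof}
Replacing $\mn$ by $\mn+\Der^2$, we may assume that $\mn$ contains $\Der^2$ and is therefore closed. The maps $\bar\delta$ preserve each space $e_jVe_i$. After a linear change of arrows, we can thus number the arrows $a_1,\ldots,a_c$ so that $\bar\delta(a_i)$ is a combination of the $a_j$ with $j>i$, for all $\delta\in\mn$. Give $a_i$ the weight $c+i$. A path of length at least two is then heavier than every arrow. So every $\delta\in\mn$ strictly raises the lowest weight of a series, and $\exp(-\delta)$ is an automorphism of $\mF$.

Let $\Theta_0\in\pi(\mm^{N+1})$. Given $0\neq\Theta_i\in\pi(\mm^{N+1})$, choose $\delta_i\in\mn\cap\Der^{p_i}$ with $\delta_i\Phi=\Theta_i$ and with $p_i\geq1$ as large as possible. Expanding the exponential gives
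\[
 \exp(-\delta_i)(\Phi+\Theta_i)=\Phi+\Theta_{i+1},\qquad
 \Theta_{i+1}=\sum_{s\geq1}\frac{(-1)^ss}{(s+1)!}\,\delta_i^s\Theta_i.
\]
The new error $\Theta_{i+1}$ lies in $\pi(\mm^{N+1})$, and its lowest weight exceeds that of $\Theta_i$. If some $\Theta_i$ vanishes, we are done. Otherwise $\Theta_i\to0$, and $p_i\to\infty$ because $\mn\to\mn\Phi$ is open. By (b), the products of the $\exp(-\delta_i)$ converge to an automorphism taking $\Phi+\Theta_0$ to $\Phi$.
\end{proof}

\begin{prop}\label{prop:necessary}
The space $\mn_N$ is triangular. If $\Phi$ is $N$-determined, then $\pi(\mm^{N+1})=\mn_N\Phi$.
\end{prop}
\begin{proof}
Fix $n\geq N$. Let $H\subseteq\mathcal G_n$ be the stabilizer of $\Phi^{[N]}$, and write $H=U\rtimes L$ as above. We have $\Lie(H)=\ms_N/\Der^{n+1}$. The kernel of $H\to\GL(V)$ is unipotent, so $U$ is the preimage of the unipotent radical of the image. Lemma~\ref{lem:form} gives $\Lie(U)=\mn_N/\Der^{n+1}$. In particular, $\mn_N$ is triangular.

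Put $E=\pi(\mm^{N+1})/\pi(\mm^{n+1})$. The group $H$ preserves the coset $\Phi^{[n]}+E$. Choose an $L$-stable complement of $E$ in $\Tr(\mF/\mm^{n+1})$. It meets the coset in a single point $y$, which is therefore fixed by $L$.

Suppose that $\Phi$ is $N$-determined. An automorphism relating two potentials with $N$-jet $\Phi^{[N]}$ fixes that jet, so $H(\Bbbk)$ acts transitively on the coset. Hence
\[
 \Phi^{[n]}+E=H(\Bbbk)y=U(\Bbbk)y=U(\Bbbk)\Phi^{[n]}.
\]
By (c), $\pi(\mm^{N+1})\subseteq\mn_N\Phi+\pi(\mm^{n+1})$. This holds for all $n\geq N$, and $\mn_N\Phi$ is closed by (a). Thus $\pi(\mm^{N+1})\subseteq\mn_N\Phi$. The opposite inclusion holds by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The two propositions give (1)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(1). By (a), the map $\delta\mapsto\delta\Phi$ induces an isomorphism
\[
 \ms_N/\ms_\infty\cong\pi(\mm^{N+1})\cap\pi(\mm\mJ(\Phi)).
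\]
So (3) holds if and only if $\pi(\mm^{N+1})\subseteq\pi(\mm\mJ(\Phi))$ and $\ms_\infty$ maps onto $\ms_N/\mn_N$. The last space has dimension $r_N$ and carries a nondegenerate form, whose restriction to the image of $\ms_\infty$ has rank $r_\infty$. That image is therefore the whole space exactly when $r_\infty=r_N$. This proves (3)$\Leftrightarrow$(4).

The images of the $\ms_N$ in $\End(V)$ decrease, so they stabilize, and the $r_N$ are nonincreasing. Let $\delta\in\Der^1$ be such that $\bar\delta$ belongs to all these images. Then $\delta\Phi\in\Der^2\Phi+\pi(\mm^{N+1})$ for every $N$. Since $\Der^2\Phi$ is closed, it contains $\delta\Phi$, and so $\bar\delta$ belongs to the image of $\ms_\infty$. Hence $r_N=r_\infty$ for large $N$. The formula for the order now follows from (4).
\end{proof}

\begin{corollary}
The order of determinacy is unchanged by any extension of the ground field.
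\end{corollary}
\begin{proof}
The number $\nu(\Phi)$ is unchanged by \cite[Proposition~3.4]{HZ}. Each $r_N$ with $N<\infty$ is computed by linear algebra in the $N$-jets, and $r_\infty=\lim r_N$.
\end{proof}

\begin{example}\label{ex:cycle}
Let $Q$ be an oriented cycle $c$ of length $n$, and let $\Phi=\pi(c^j)$ with $j\geq2$. The space $\pi(\mm\mJ(\Phi))$ is the closed span of the $\pi(c^i)$ with $i\geq j$, so $\nu(\Phi)=n(j-1)$. We have $r_N=n$ for $N<nj$ and $r_N=n-1$ for $N\geq nj$. The order is $nj$, which exceeds the lower bound in \eqref{eq:HZ} by $n$.
\end{example}

\begin{example}\label{ex:gap}
Take arrows $u:1\to2$, $a,a':2\to3$ and $r:3\to1$. Add paths $q:1\to3$ and $v:3\to1$, each of length $n\geq3$, through disjoint sets of new vertices. Let
\[
 \Phi=\pi(vau+ra'u-rq).
\]
Up to rotation, every cycle is a product of factors $yx$ with $y\in\{au,a'u,q\}$ and $x\in\{r,v\}$. The Jacobian ideal contains $uv$, $ur$ and $a'u-q$, hence all these factors. So $\Phi$ is rigid, and a cycle with at least two factors has its class in $\pi(\mm^2\mJ(\Phi))$. The only other cycle of length greater than $n+2$ is $vq$.

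The derivation $\delta$ with $\delta(r)=-v$, $\delta(a)=a'$, and all other arrows sent to zero satisfies $\delta\Phi=\pi(vq)$. Since $\Bbbk\delta+\Der^2$ is triangular, $\Phi$ is $(n+2)$-determined. Its $(n+1)$-jet $\pi(ra'u-rq)$ is not rigid, because the cycle $vau$ survives in the trace space. The order is therefore $n+2$.

On the other hand, the sum of the coefficients of $vq$ and $va'u$ vanishes on $\Der^2\Phi$: these two cycles arise only from replacing $r$ by $v$, and then with opposite signs. Thus $\pi(vq)\notin\pi(\mm^2\mJ(\Phi))$, and the sufficient condition in \eqref{eq:HZ} fails for all $N<2n$.
\end{example}

\section{Double derivations}\label{sec:double}
From now on, $\Phi$, $d$ and $A$ are as in Subsection~\ref{sec:graded}. This section reduces Theorem~\ref{thm:jacobi} to the Calabi--Yau case. By \eqref{eq:K}, the main obstruction to the exactness of $K$ is a non-inner double derivation. We regard such a derivation as a way of cutting a long path in two, in analogy with Stallings' theory of ends of groups \cite{St}.

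\begin{prop}\label{prop:CY}
Suppose that $\Phi$ is trace-finite and that $\Lambda(\Phi)$ is almost prime and infinite dimensional. Then there is an idempotent $e\in\ell$ such that $AeA$ is finite dimensional and $A/AeA$ is prime and Calabi--Yau.
\end{prop}

Here $A/AeA$ is viewed as the graded Jacobian algebra of the restriction of $\Phi$ to the full subquiver on the vertices outside $e$. The proof needs two lemmas.

Let $B$ be an infinite-dimensional prime graded quotient of $A$. No nonzero element of $B$ is killed by $A_{\geq n}$ on either side, for any $n$. It follows that
\begin{equation}\label{eq:H0}
 H^0(A,B\otimes N)=0\qquad\text{for every right module }N.
\end{equation}
Indeed, if an element of $B\otimes N$ commutes with all arrows, then its component of highest $B$-degree is killed on the left by all arrows.

Let $\delta:A\to B\otimes B$ be a homogeneous derivation of degree $\kappa$, for the structure $f(x\otimes y)g=fx\otimes yg$. For homogeneous $u$, let $\delta_i(u)$ be the component of $\delta(u)$ in $B_i\otimes B_{|u|+\kappa-i}$. We call $i$ its \emph{left degree}, and we call the component \emph{interior} if $\kappa<i<|u|$. The Leibniz rule gives
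\begin{equation}\label{eq:local}
 \delta_i(uv)=\delta_i(u)v\qquad(i<|u|).
\end{equation}

\begin{lemma}\label{lem:inner}
If all interior components of $\delta$ vanish, then $\delta$ is inner.
\end{lemma}
\begin{proof}
Put $\widetilde B=\varinjlim_n\Hom_A(A_{\geq n},B)$, using maps of right modules. This is a right module under $(fx)(u)=f(xu)$, and left multiplication embeds $B$ in it. For $|u|>\kappa$, set $\lambda(u)=\sum_{i\leq\kappa}\delta_i(u)$. By \eqref{eq:local}, $\lambda$ is right linear. Since $B_{\leq\kappa}$ is finite dimensional, $\lambda$ defines an element of $B\otimes\widetilde B$.

Let $x$ be homogeneous and $|u|>\kappa$. In the identity $\delta(xu)=\delta(x)u+x\delta(u)$, keep the components of left degree at most $|x|+\kappa$. As the interior components of $\delta(xu)$ vanish, we obtain
\[
 \lambda(xu)=\delta(x)u+x\lambda(u).
\]
Thus $\delta(x)=\lambda x-x\lambda$ in $B\otimes\widetilde B$. The image of $\lambda$ in $B\otimes(\widetilde B/B)$ commutes with $A$, so it is zero by \eqref{eq:H0}. Hence $\lambda\in B\otimes B$.
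\end{proof}

\begin{lemma}\label{lem:cut}
If $\Phi$ is trace-finite, then $H^1(A,B\otimes B)=0$.
\end{lemma}
\begin{proof}
Every derivation is a finite sum of homogeneous ones. By Lemma~\ref{lem:inner}, it suffices to rule out a nonzero interior component
\[
 \delta_i(u)=\sum_{j=1}^rx_j\otimes y_j,\qquad\kappa<i<|u|.
\]
We choose the $x_j$ linearly independent, and likewise the $y_j$. For a homogeneous $v\in A$ with $|v|\geq d$ and a linear form $\phi$ on $B_{|u|+|v|+\kappa}$, define the matrix
\[
 T(v,\phi)=\bigl(\phi(y_lvx_j)\bigr)_{1\leq l,j\leq r}.
\]
We claim that every product $T(v_q,\phi_q)\cdots T(v_1,\phi_1)$ is nilpotent.

Read the index $c$ of $(v_c,\phi_c)$ modulo $q$. Put $n_c=|u|+|v_c|+\kappa$, and extend $\phi_c$ by zero to the other degrees. Let
\[
 M_c=B/B_{>n_c},\qquad M=\bigoplus_{c\in\mathbb Z/q}M_c.
\]
For $f\in A$, write $\delta(f)=\sum f'\otimes f''$, and define $D(f)\in\End_\Bbbk(M)$ by
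\[
 D(f)m=\sum\phi_c(f''m)\,f'\in M_{c+1}\qquad(m\in M_c).
\]
Then $D(fg)=D(f)g+fD(g)$. Let $\rho$ be the representation of $\Bbbk Q$ on $M$ in which the vertices act as usual and each arrow acts by $\rho(a)=a+D(a)$. For a path $p$, the operator $\rho(p)$ is $p+D(p)$ plus terms containing at least two factors $D(a)$.

On $M_c$, the operator $D(a)$ has degree $|a|+\kappa-n_c$, where $\kappa-n_c\leq-|u|-d$. Its image lies in degrees at most $|a|+\kappa$. If $|p|\leq d$, a term with at least two factors $D(a)$ therefore has image in degrees at most $|p|+\kappa-|u|-d<0$, and so it vanishes. Thus $\rho$ kills the relations $\partial_a\Phi$, and it is a finite-dimensional representation of $A$.

We have $i\leq|u|+\kappa\leq n_c$, so the $x_j$ remain independent in each $M_c$. Apply $\rho(uv_c)$ to $x_j\in M_c$, noting that $|uv_c|=n_c-\kappa$. The term without $D$ has degree $n_c+i-\kappa>n_c$ and vanishes. The terms with at least two factors $D(a)$ have degree at most $i-|u|-d<0$ and vanish too. The remaining term has degree $i$, and \eqref{eq:local} gives
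\[
 \rho(uv_c)x_j=D(uv_c)x_j=\sum_l\phi_c(y_lv_cx_j)\,x_l\in M_{c+1}.
\]
Consequently $\rho(uv_q\cdots uv_1)$ preserves the span of the $x_j$ in $M_1$, and acts there by the given product of matrices. The claim follows from Lemma~\ref{lem:nil}.

By Levitzki's theorem \cite[Theorem~2.1.7]{RaR}, a semigroup of nilpotent matrices is simultaneously strictly triangularizable. So there is a nonzero row vector $(\beta_l)$ killed by all the $T(v,\phi)$. The element $y=\sum\beta_ly_l$ is nonzero and satisfies $yB_{\geq d}x_1=0$. This contradicts the primeness of $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:CY}]
Taking closures in $\Lambda(\Phi)$ shows that the product of two infinite-dimensional graded ideals of $A$ is infinite dimensional. In particular, the ideal $\{x:A_+x=0\}$ is finite dimensional. Let
\[
 I=\{x\in A:A_{\geq n}x=0\text{ for some }n\}.
\]
Each nonzero homogeneous element of $I$ has a nonzero homogeneous left multiple killed by $A_+$. Hence $I$ has bounded degree. The same argument applies on the right, so $I$ is the largest finite-dimensional graded ideal of $A$, and it can be defined from either side. Every nonzero graded ideal of $B=A/I$ is infinite dimensional, so a product of two of them is nonzero. Being $\mathbb Z$-graded, $B$ is prime. By \eqref{eq:K}, \eqref{eq:H0} and Lemma~\ref{lem:cut}, the complex $\overline K=B\otimes_AK\otimes_AB$ satisfies
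\begin{equation}\label{eq:Kbar}
 H_0(\overline K)=B,\qquad H_1(\overline K)=I/I^2,\qquad H_2(\overline K)=H_3(\overline K)=0.
\end{equation}
We show that $I/I^2=0$.

For left modules $X,Y$ with $X$ finite dimensional, put $E^j(X,Y)=H_{3-j}(X^*\otimes_AK\otimes_AY)$. These groups have long exact sequences in both variables. By \eqref{eq:K}, $E^0$ and $E^1$ are $\Hom_A$ and $\Ext_A^1$, while $E^2(X,Y)=\Tor_1^A(X^*,Y)$ has dual $\Ext_A^1(Y,X)$. In particular, $E^2(X,A)=0$.

For large $n$, the embedding $I\to A/A_{\geq n}$ therefore induces a surjection $\Ext_A^1(A/A_{\geq n},A)\to\Ext_A^1(I,A)$. The embedding factors through the projective module $A$, so $\Ext_A^1(I,A)=0$. Since $\Hom_A(I,B)=0$, the sequence $0\to I\to A\to B\to0$ gives $\Ext_A^1(I,I)=0$. Then $E^2(I,I)=0$, and the same sequence gives $\Ext_A^1(I,B)=0$. As $\Hom_A(I^2,B)=0$, it follows that $\Ext_A^1(I/I^2,B)=0$. A fortiori,
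\begin{equation}\label{eq:ext}
 \Ext_B^1(I/I^2,B)=0.
\end{equation}

As a complex of left $B$-modules, $\overline K$ has projective terms and projective $H_0$. Thus $P=\ker(\overline K_1\to\overline K_0)$ is projective, and $\overline K_3\to\overline K_2\to P$ is a projective resolution of $I/I^2$. By \eqref{eq:K} and \eqref{eq:H0},
\[
 \Tor_2^B(B_0,I/I^2)=H^0(A,B\otimes B_0)=0.
\]
The minimal graded resolution of $I/I^2$ therefore has length at most one. Its terms are finitely generated, because $I/I^2$ is finite dimensional and $B$ is a finitely generated algebra. By \eqref{eq:ext}, it splits. So $I/I^2$ is a finite-dimensional projective $B$-module, and it is zero.

Write $I_0=\ell e$ with $e$ idempotent. The ideal $I/AeA$ is idempotent and lives in positive degrees, so $I=AeA$. Now $\overline K$ is the complex attached to the restricted potential, and it is a resolution of $B$ by \eqref{eq:Kbar}.
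\end{proof}

\section{Centers and traces}\label{sec:center}
For a Calabi--Yau algebra, the even cyclic homology in positive degrees consists of the trace space and the center. In this section we bound the center, and then use the Euler characteristic to find traces.

\begin{prop}\label{prop:center}
Suppose that $\Bbbk$ is algebraically closed, that $\Phi$ is trace-finite, and that $A$ is prime and Calabi--Yau. Then the center $Z$ of $A$ satisfies $\dim Z_n\leq1$ for all $n\geq1$.
\end{prop}

The proof uses the following construction of a trace from eigenvalues and their multiplicities.

\begin{lemma}\label{lem:trace}
Let $C\neq0$ be an algebra over an algebraically closed field $L$ of characteristic zero, and let $s$ be an indeterminate. If every square matrix over $C\otimes_LL(s)$ is algebraic over $L(s)$, then $1\notin[C,C]$.
\end{lemma}
\begin{proof}
Matrices over $C$ are algebraic over $L$. Matrices over $C\otimes_LL'$ are algebraic for every finite extension $L'/L(s)$, since $L'$ embeds in a matrix algebra over $L(s)$. An algebraic element that is not a left zero divisor is a unit. Hence $C^{m+n}\not\cong C^n$ for $m>0$, so the class $[C]$ has infinite order in $K_0(C)$. Choose a homomorphism $\mu:K_0(C)\to\mathbb Q$ with $\mu[C]=1$, and write $\mu(e)=\mu[Ce]$ for an idempotent $e$. For $x\in C$, put
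\[
 \tau(x)=\sum_{\lambda\in L}\lambda\,\mu(e_\lambda(x)),
\]
where $e_\lambda(x)\in L[x]$ is the spectral idempotent of $x$ at $\lambda$. Then $\tau(1)=1$ and $\tau(cx)=c\tau(x)$ for $c\in L$, and $\tau$ is invariant under conjugation. We show that $\tau$ is additive.

Let $x,y\in C$. The $L[s]$-algebra generated by $x+sy$ is a submodule of finite rank of the free module $C[s]$, so it is finitely generated as a module. Thus $x+sy$ satisfies a monic polynomial over $L[s]$. Choose a smooth connected affine curve $Y$, finite over the $s$-line, on which this polynomial splits. Let $\lambda_j\in\mathcal O(Y)$ be its distinct roots, and let $e_j\in C\otimes_LL(Y)$ be the corresponding spectral idempotents.

Suppose that an idempotent $e\in C\otimes_LL(Y)$ is regular at a point $p$. The element
\[
 w=e\,e(p)+(1-e)(1-e(p))
\]
satisfies $ew=w\,e(p)$ and $w(p)=1$. The second equality shows that $w$ is not a zero divisor, so it is a unit. Hence $e(p')$ is conjugate to $e(p)$ for all but finitely many $p'\in Y$. It follows that $\mu(e(p))$ is the same at all points where $e$ is regular. We denote this value by $\mu(e)$. It is additive on orthogonal idempotents.

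Fix $p\in Y$ and $\lambda\in L$. By the Chinese remainder theorem over the local ring at $p$, the sum of the $e_j$ with $\lambda_j(p)=\lambda$ is regular at $p$, with value $e_\lambda(x+s(p)y)$. Therefore
\[
 \tau(x+s(p)y)=\sum_j\mu(e_j)\lambda_j(p)\qquad\text{for all }p\in Y.
\]
The right side is a regular function on $Y$. Taking its trace down to the $s$-line shows that $f(c)=\tau(x+cy)$ is a polynomial in $c\in L$. By symmetry, so is $g(c)=\tau(cx+y)$. Since $f(c)=cg(1/c)$ for $c\neq0$, we get $f(c)=\tau(x)+c\tau(y)$.

Thus $\tau$ is linear, and $\tau(wx)=\tau(xw)$ for all units $w$. The units span $C$, so $\tau$ vanishes on $[C,C]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:center}]
Suppose that $z_1,z_2\in Z_n$ are linearly independent. Nonzero central elements of a prime algebra are not zero divisors, and binary forms over $\Bbbk$ split into linear factors. So $z_1,z_2$ are algebraically independent. Put
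\[
 L=\Bbbk(z_1,z_2),\qquad C=A\otimes_{\Bbbk[z_1,z_2]}L\neq0.
\]
A power of $z_1$ lies in $[A,A]$, so $1\in[C,C]$.

We claim that $C$ is von Neumann regular. Let $M$ be a left and $N$ a right $C$-module, and view them as modules over $A_L=A\otimes L$. Since $K\otimes L$ is a resolution of $A_L$,
\[
 \Tor_3^{A_L}(N,M)=H^0(A_L,M\otimes_LN).
\]
Write a nonzero element of the right side with a minimal number of terms. Its left factors span a nonzero $A_L$-submodule of $M$, of finite dimension over $L$, on which $z_1$ is invertible. This contradicts Lemma~\ref{lem:nil}, so the group is zero.

The central elements $y_i=z_i\otimes1-1\otimes z_i$ of $A_L$ kill $N$. They form a regular sequence in $L\otimes L$ with quotient $L$. The $A_L$-module $M_0=M\otimes L$ is free over $L\otimes L$, so there are exact sequences
\[
 0\to M_0\xrightarrow{y_1}M_0\to M_1\to0,\qquad
 0\to M_1\xrightarrow{y_2}M_1\to M\to0.
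\]
As the $y_i$ act by zero on $\Tor^{A_L}(N,-)$, the connecting maps are surjective:
\[
 0=\Tor_3^{A_L}(N,M)\twoheadrightarrow\Tor_2^{A_L}(N,M_1)
 \twoheadrightarrow\Tor_1^{A_L}(N,M_0)=\Tor_1^A(N,M).
\]
The last group equals $\Tor_1^C(N,M)$, because $C$ is a central localization of $A$. All $C$-modules are thus flat, which proves the claim.

The proof of the claim did not use that $\Bbbk$ is algebraically closed. Applied over $\Bbbk(s,t)$, it shows that $C\otimes_LL(s,t)$ is von Neumann regular, and hence so are its matrix algebras. Let $x$ be a square matrix over $C\otimes_LL(s)$. Then $t-x$ is not a zero divisor, so it is invertible over $C\otimes_LL(s,t)$. Clearing denominators gives a nonzero $f\in L(s)[t]$ that is divisible by $t-x$ as a matrix polynomial, and so $f(x)=0$. Thus all such matrices are algebraic. The same is then true over $C\otimes_L\overline L(s)$, since $\overline L(s)$ is algebraic over $L(s)$. Lemma~\ref{lem:trace}, applied to $C\otimes_L\overline L$, contradicts $1\in[C,C]$.
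\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobi}]
A Jacobi-finite potential is finitely determined by \cite[Theorem~1.1]{HZ}, and its Jacobian algebra is almost prime. Conversely, suppose that $\Phi$ is finitely determined and that $\Lambda(\Phi)$ is almost prime and infinite dimensional. Then $\Phi$ is trace-finite, and so is its restriction to any full subquiver. By Proposition~\ref{prop:CY}, we may assume that $A$ is prime, infinite dimensional and Calabi--Yau.

In each internal degree $n>0$, Goodwillie's theorem \cite[Theorem~9.9.1]{We} gives exact sequences
\[
 0\to\HC_{j-1}(A)_n\to\HH_j(A)_n\to\HC_j(A)_n\to0.
\]
The resolution $K$ shows that $\HH_j(A)=0$ for $j>3$ and that $\HH_3(A)_n=Z_{n-d}$. Hence $\HC_j(A)_n=0$ for $j\geq3$, and $\HC_2(A)_n=Z_{n-d}$. Put $\chi_n=\sum_j(-1)^j\dim\HC_j(A)_n$. Since $\HC_0(A)=\Tr(A)$ is finite dimensional, Proposition~\ref{prop:center} gives
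\begin{equation}\label{eq:chi}
 \chi_n\leq1\qquad(n\gg0).
\end{equation}

Let $h(t)$ be the matrix with entries $\sum_n\dim(e_iA_ne_j)\,t^n$. Igusa's formula \cite[Theorem~3.5]{Ig} states that
\[
 \sum_{n\geq1}\chi_nt^n=\sum_{m\geq1}\frac{\varphi(m)}m\log\det h(t^m),
\]
where $\varphi$ is Euler's function. To obtain it for $A$, apply it to the finite-dimensional algebras $A/A_{>n}$, which give the same terms up to degree $n$. The finite resolution $K\otimes_A\ell$ of $\ell$ shows that $h(t)^{-1}$ has entries in $\mathbb Z[t]$; compare \cite{ReR}. Write $\det h(t)^{-1}=\prod_{j=1}^b(1-\alpha_jt)$, where the $\alpha_j$ are nonzero algebraic integers. Then
\[
 \chi_n=\frac1n\sum_{m\mid n}\varphi(m)\sum_{j=1}^b\alpha_j^{n/m}.
\]

Suppose first that $R=\max_j|\alpha_j|>1$. By simultaneous approximation, there are infinitely many $n$ such that $\operatorname{Re}\alpha_j^n\geq|\alpha_j|^n/2$ for all $j$. For these $n$,
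\[
 \chi_n\geq\frac{R^n}{2n}-bR^{n/2},
\]
contradicting \eqref{eq:chi}.

Otherwise all $|\alpha_j|\leq1$, and the $\alpha_j$ are roots of unity by Kronecker's theorem. Then $\det h(t)^{-1}$ is a finite product $\prod_k(1-t^k)^{c_k}$ with $c_k\in\mathbb Z$, and Igusa's formula becomes $\chi_n=\sum_{k\mid n}c_k$. For sufficiently divisible $n$, this is the order of vanishing of $\det h(t)^{-1}$ at $t=1$. By \eqref{eq:chi}, the entries of $h(t)$ have at most a simple pole at $1$. They converge for $|t|<1$ and have nonnegative coefficients, so $\dim A_{\leq n}=O(n)$.

Thus $A$ is a finitely generated prime algebra of Gelfand--Kirillov dimension one. By the theorem of Small and Warfield \cite{SW}, it is a finite module over its center, which is a finitely generated algebra by the Artin--Tate lemma. Choose a nonzero homogeneous $z\in Z$ of positive degree. Then $z-1$ is not a unit, so $A/(z-1)$ has a simple module. This module is finite dimensional by the Nullstellensatz, and $z$ acts on it as the identity. This contradicts Lemma~\ref{lem:nil} and completes the proof.
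\end{proof}

\end{document}
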